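\documentclass[11pt]{article}
\usepackage{bm}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage[ruled]{algorithm}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bs}{{\bm s}}
\newcommand{\bo}{{\bm o}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bv}{{\bm v}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Zivny}{\v{Z}ivn\'y}

\title{A Dichotomy for Maximizing Generalized Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

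\begin{document}
\maketitle

\begin{abstract}
Submodular, $k$-submodular, and skew-bisubmodular functions are examples of classes defined by fractional polymorphisms, and in each of them nonnegative functions can be maximized within a constant factor. This paper determines which classes have this property. We consider any class defined by fractional polymorphisms on a finite label set, assuming only that each label is the unique minimizer of a unary function in the class. We prove that either a suitable random labeling is a constant-factor approximation, or the class contains a copy of every nonnegative set function, so that $Q$ value queries on $n$ elements cannot achieve a ratio above $(Q+1)/2^n$. A simple condition on the defining operations distinguishes the two cases.

For the classes that are tractable in the Thapper--\Zivny{} classification of minimization, we show that a uniformly random labeling achieves the ratio $(d!)^{-2}$, where $d$ is the number of labels. We also give a $((1-\ln 2)/2-\varepsilon)$-approximation algorithm for all nonnegative orthant submodular functions. It needs no monotonicity and allows a matroid constraint.
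\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ elements. A set function $h$ on $V$ is \emph{submodular} when
\[
h(X)+h(Y)\geq h(X\cap Y)+h(X\cup Y)\qquad (X,Y\subseteq V).
\]
Feige, Mirrokni, and Vondr\'ak~\cite{fmv} proved that a uniformly random set is a $1/4$-approximation for maximizing a nonnegative submodular function, and that beating $1/2$ takes exponentially many value queries. Buchbinder, Feldman, Naor, and Schwartz~\cite{bfns} then attained $1/2$.

Constant factors have since been found for one generalization of submodularity after another. For $k$-submodular functions~\cite{hk}, Ward and \Zivny~\cite{wz} obtained $1/3$. Iwata, Tanigawa, and Yoshida~\cite{ity} improved this to $1/2$, and to $k/(2k-1)$ in the monotone case; see~\cite{oshima,chen} for later algorithms and lower bounds. They also obtained $8/25$ for the skew-bisubmodular functions of Huber, Krokhin, and Powell~\cite{hkp}. Submodular functions on products of chains were treated in~\cite{gp,nrw}. Each of these analyses uses the particular inequalities of its class.

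In this paper we ask which generalizations of submodularity admit a constant factor at all. The theory of valued constraints provides a common form for them. Let $D$ be a set of $d\geq 2$ \emph{labels}, and call an element of $D^V$ a \emph{labeling}. An $m$-ary \emph{operation} is a map $g:D^m\to D$, and it acts on labelings elementwise. An $m$-ary \emph{fractional operation} is a probability distribution $\omega$ on $m$-ary operations. It is a \emph{fractional polymorphism} of $f:D^V\to\bbR$ if
\begin{equation}\label{eq:fpol}
\frac1m\sum_{i=1}^m f(\bx^i)\geq \sum_g\omega(g)\,f(g(\bx^1,\dots,\bx^m))
\qquad(\bx^1,\dots,\bx^m\in D^V).
\end{equation}
For a set $\Omega$ of fractional operations, of any arities, the \emph{class} $\calF(\Omega)$ consists of the functions, on all finite ground sets, that satisfy (\ref{eq:fpol}) for every $\omega\in\Omega$. For instance, submodularity is the case where $D=\{0,1\}$ and $\omega$ is uniform on $\{\min,\max\}$. Each class is closed under nonnegative linear combinations and under minimizing out variables. The converse direction is the subject of the Galois theory in~\cite{cccjz,fz}.

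We call a class \emph{rigid} if, for each $a\in D$, it contains a unary function $u_a$ whose only minimizer is $a$. This is the usual normalization in the study of minimization, where one passes to a core and adds constants~\cite{hkp,tz}. It holds for $k$-submodular functions, for $\alpha$-bisubmodular functions with $\alpha>0$, for submodular functions on the powers of any finite lattice, and for tree-submodular functions~\cite{kolmogorov}.

Our criterion is as follows. We say that the $i$-th argument of an operation $g$ \emph{guards} a set $R\subseteq D$ if
\[
g(s_1,\dots,s_m)\in R\quad\Longrightarrow\quad s_i\in R .
\]
We call $\Omega$ \emph{separable} if there are disjoint nonempty sets $A,B\subseteq D$ such that every operation in the support of a member of $\Omega$ has an argument that guards both $A$ and $B$. Otherwise $\Omega$ is \emph{inseparable}. For finite $\Omega$ this can be checked from the tables of the operations.

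\begin{theorem}\label{thm:main}
Let $\calF(\Omega)$ be rigid, and consider maximizing a nonnegative function in $\calF(\Omega)$ given by a value oracle.
\begin{itemize}
\item[{\rm (i)}] If $\Omega$ is inseparable, there is a randomized linear-time algorithm that makes no queries and whose approximation ratio is a positive constant depending only on $\Omega$.
\item[{\rm (ii)}] If $\Omega$ is separable, every randomized algorithm that makes at most $Q$ queries has approximation ratio at most $(Q+1)/2^n$.
\end{itemize}
\end{theorem}

Thus no rigid class has an intermediate threshold such as $1/\log n$ or $1/n$. If $2^{o(n)}$ adaptive queries can achieve a ratio of $2^{-o(n)}$, then a constant ratio can be achieved without looking at the function. We show in Proposition~\ref{prop:nonrigid} that this fails without rigidity.

It is instructive to compare Theorem~\ref{thm:main} with minimization. Thapper and \Zivny~\cite{tz} proved that minimizing explicit sums of functions from a finite-valued constraint language is polynomial-time solvable if the language has a binary fractional polymorphism supported on commutative operations, and is NP-hard otherwise. Accordingly, we call a class \emph{tractable} if its members share such a fractional polymorphism. We prove that every rigid tractable class falls under (i), and that a uniformly random labeling achieves the ratio $(d!)^{-2}$, whatever the operations and their weights are. For $d=2$ this is the bound $1/4$ of~\cite{fmv}. Some dependence on $d$ is necessary for polynomial-time algorithms unless $\mathrm{NP}=\mathrm{RP}$ (Proposition~\ref{prop:dependence}).

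Case (i) also contains classes that are hard to minimize. Let $D=\{0,1,2\}$ and let $\omega$ be uniform on two binary operations $g_1,g_2$. They are the two projections on $\{0,1\}$, they are $\min$ and $\max$ on $\{0,2\}$, and both map $(1,2)$ and $(2,1)$ to $0$. A unary function $u$ is in the class exactly when $u(1)+u(2)\geq 2u(0)$, so the class is rigid. The only nonempty proper subset guarded by an argument of $g_2$ is $\{1\}$, so (i) applies. Yet the class contains $\bx\mapsto h(\bx^{-1}(1))+2|\bx^{-1}(2)|$ for every $h:2^V\to[0,1]$, and hence its minimization problem is as hard as that of an arbitrary set function.

The familiar generalizations of submodularity have a further common property, which removes the dependence on $d$. Let $D=\{0,1,\dots,k\}$ and $\supp(\bx)=\{e\mid \bx(e)\neq0\}$. Following~\cite{wz}, $f$ is \emph{orthant submodular} if it is a submodular function of $\supp(\bx)$ whenever a nonzero label is fixed in advance for each element. Ward and \Zivny~\cite{wz} gave a $1/(1+r)$-approximation for orthant submodular functions that are $r$-wise monotone, meaning that the marginal gains of any $r$ distinct labels of an element have a nonnegative sum. We show that $(1-\ln2)/2-\varepsilon\approx0.153$ can be achieved with no such assumption, even under a matroid constraint.

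These results decide whether a constant factor exists, but they do not determine its best value. In particular, they do not improve the known ratios for $k$-submodular or skew-bisubmodular functions.

The closest earlier work on the algebraic side is by Zhuk~\cite{zhuk}. Separability says that all operations are $\alpha\beta$-projective in his terminology, with $\alpha=D\setminus A$ and $\beta=D\setminus B$. He proved that the powers of a finite idempotent algebra have generating sets of polynomial size exactly when there are no such $\alpha,\beta$, and our Lemma~\ref{lem:overlap} is of the same nature. Complements of guarded sets also appear as the cube term blockers of~\cite{mmm}; see~\cite{kks} for related work on generating sets. Polynomial generation does not suffice for a constant ratio. We need a single operation that produces any given labeling from random labelings, each of which is distributed independently of the target. Constructing this operation is the main step of our proof. Fractional polymorphisms in the value oracle model were studied by Brown-Cohen and Raghavendra~\cite{br}, for minimization.

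The remaining sections are arranged as follows. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}(i) and the bound for tractable classes. Section~\ref{sec:inapprox} proves Theorem~\ref{thm:main}(ii) and the other negative results. Section~\ref{sec:orthant} treats orthant submodular functions.

\section{Approximation algorithms for rigid classes}\label{sec:alg}

Throughout this section $\calF=\calF(\Omega)$ is a rigid class. We write $\delta_a$ for the point mass at $a$, and $\|p-q\|$ for the total variation distance between distributions $p$ and $q$.

\subsection{Framework}

Both algorithms in this section are instances of Algorithm~\ref{alg:random}. Its parameters are distributions $\mu_1,\dots,\mu_m$ on $D$, which depend only on the class.

\begin{algorithm}
\caption{}\label{alg:random}
\begin{algorithmic}
\REQUIRE{The ground set $V$ of a nonnegative function $f\in\calF$.}
\ENSURE{A labeling $\bs\in D^V$.}
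\STATE{Choose $i\in\{1,\dots,m\}$ uniformly at random.}
\FOR{each $e\in V$}
\STATE{Draw $\bs(e)$ from $\mu_i$, independently of the other elements.}
\ENDFOR
\RETURN{$\bs$}
\end{algorithmic}
\end{algorithm}

A \emph{fractional polymorphism of $\calF$} is a common fractional polymorphism of all its members. Let $\calC$ be the union of the supports of the fractional polymorphisms of $\calF$. For an $m$-ary operation $g$ and operations $h_1,\dots,h_m$, define
\[
g[h_1,\dots,h_m](s^1,\dots,s^m)=g(h_1(s^1),\dots,h_m(s^m)),
\]
where $s^1,\dots,s^m$ are disjoint blocks of arguments. We denote by $(i,j)$ the $j$-th argument of the $i$-th block. The following fact is standard (see, e.g.,~\cite{ko}).

\begin{proposition}\label{prop:clone}
The set $\calC$ contains the identity map and is closed under forming $g[h_1,\dots,h_m]$. Every $g\in\calC$ is idempotent, that is, $g(a,\dots,a)=a$ for all $a\in D$.
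\end{proposition}
\begin{proof}
The statement on the identity is clear. Take fractional polymorphisms of $\calF$ whose supports contain $g,h_1,\dots,h_m$, respectively, and draw $g',h_1',\dots,h_m'$ from them independently. Let $N$ be the arity of $g'[h_1',\dots,h_m']$, and substitute for each of its arguments an independent uniformly chosen one of $N$ variables. Two applications of (\ref{eq:fpol}) show that the distribution of the resulting $N$-ary operation is a fractional polymorphism of $\calF$. Its support contains $g[h_1,\dots,h_m]$. Idempotence follows by applying (\ref{eq:fpol}) to $u_a$ and $(a,\dots,a)$.
\end{proof}

The next lemma is the main consequence of rigidity.

\begin{lemma}\label{lem:guard}
Let $R$ be a nonempty proper subset of $D$, and let $\omega$ be an $m$-ary fractional polymorphism of $\calF$. Suppose that every operation in the support of $\omega$ has an argument guarding $R$. Then each of them has exactly one such argument, and this argument is uniformly distributed on $\{1,\dots,m\}$ under $\omega$.
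\end{lemma}
\begin{proof}
Take $a\in R$ and normalize $u_a(a)=0$. Let $b$ minimize $u_a$ over $D\setminus R$, so that $u_a(b)>0$. Let $\pi_i$ be the probability that the $i$-th argument of $g\sim\omega$ guards $R$. Consider the tuple $s$ with $s_i=b$ and all other entries equal to $a$. If the $i$-th argument of $g$ guards $R$, then $g(s)\notin R$, and hence $u_a(g(s))\geq u_a(b)$. Since $u_a\geq0$, (\ref{eq:fpol}) gives $u_a(b)/m\geq\pi_iu_a(b)$, that is, $\pi_i\leq1/m$. On the other hand, $\sum_i\pi_i$ is the expected number of guarding arguments, and this number is always at least one. Both assertions follow.
\end{proof}

We now introduce the objects used in the analysis. A \emph{profile} is a finite family $q=(q_j)_{j\in J}$ of distributions on $D$. A \emph{lift} of $q$ consists of an operation $g\in\calC$, say of arity $m$, and distributions $(\lambda_j)_{j\in J}$ on $D^m$ such that $g(s)\sim q_j$ when $s\sim\lambda_j$. The $i$-th \emph{branch} of the lift is the profile formed by the $i$-th marginals of the $\lambda_j$. The \emph{defect} of the lift is the largest total variation distance between two distributions in the same branch. A profile is \emph{flat} if it has a lift of defect zero. A profile whose members are all equal is flat, by the identity map.

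\begin{lemma}\label{lem:framework}
If the profile $(\delta_a)_{a\in D}$ is flat, then Algorithm~\ref{alg:random} with suitable rational $\mu_1,\dots,\mu_m$ has a positive constant approximation ratio on the nonnegative functions in $\calF$.
\end{lemma}
\begin{proof}
Let $(g,(\lambda_a)_{a\in D})$ be a lift of defect zero, and let $\mu_i$ be the common $i$-th marginal of the $\lambda_a$. For fixed $g$ the conditions on the $\lambda_a$ form a linear system with integer coefficients, so we may take them to be rational. Let $\omega$ be a fractional polymorphism of $\calF$ with $\omega(g)>0$.

Let $\bo$ maximize $f$. Independently for each $e\in V$, draw $(\bx^1(e),\dots,\bx^m(e))$ from $\lambda_{\bo(e)}$. Then $g(\bx^1,\dots,\bx^m)=\bo$ with probability one, while for each $i$ the labels of $\bx^i$ are independent samples from $\mu_i$. By (\ref{eq:fpol}) and nonnegativity,
\[
\bbE[f(\bs)]=\frac1m\sum_{i=1}^m\bbE[f(\bx^i)]\geq\omega(g)f(\bo).\qedhere
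\]
\end{proof}

Lifts can be composed and mixed.

\begin{lemma}\label{lem:rules}
Let $q$ and $q'$ be profiles with the same index set.
\begin{itemize}
\item[{\rm (a)}] Suppose that $q$ has a lift each of whose branches has a lift of defect at most $\eta$. Then $q$ has a lift of defect at most $\eta$.
\item[{\rm (b)}] Suppose that $q$ and $q'$ have lifts of defects $\eta$ and $\eta'$, and let $\theta\in[0,1]$. Then $\theta q+(1-\theta)q'$ has a lift of defect at most $\theta\eta+(1-\theta)\eta'$.
\end{itemize}
In particular, a profile is flat if it has a lift with flat branches, and the flat profiles form a convex set.
\end{lemma}
\begin{proof}
(a) Let $(g,(\lambda_j))$ be the lift of $q$, and let $(h_i,(\lambda^i_j))$ be the lift of its $i$-th branch. For an index $j$, draw $s\sim\lambda_j$. Then, for each $i$, draw $t^i$ from $\lambda^i_j$ conditioned on $h_i(t^i)=s_i$. Since $s_i$ is distributed as the image of $\lambda_j^i$ under $h_i$, the block $t^i$ has distribution $\lambda^i_j$. Moreover, $g[h_1,\dots,h_m](t^1,\dots,t^m)=g(s)$. We thus obtain a lift of $q$ whose branches are those of the lifts $(h_i,(\lambda_j^i))$.

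(b) Let the two lifts be $(g,(\lambda_j))$ and $(h,(\lambda'_j))$, and put $G=g[h,\dots,h]$. For an index $j$ we generate an input $t=(t_{i,l})$ of $G$ as follows. With probability $\theta$, draw $s\sim\lambda_j$ and set $t_{i,l}=s_i$. Otherwise draw $s'\sim\lambda'_j$ and set $t_{i,l}=s'_l$. By idempotence, $G(t)$ equals $g(s)$ in the first case and $h(s')$ in the second. This is therefore a lift of $\theta q+(1-\theta)q'$. Its branch $(i,l)$ is $\theta$ times the $i$-th branch of the first lift plus $1-\theta$ times the $l$-th branch of the second.
\end{proof}

\subsection{A constant-factor approximation algorithm for the inseparable case}

In this subsection we assume that $\Omega$ is inseparable, and show that $(\delta_a)_{a\in D}$ is flat. Most of the work concerns profiles with two members, which we call \emph{pairs}. We first make the two distributions in each branch overlap.

\begin{lemma}\label{lem:overlap}
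For all $a,b\in D$, the pair $(\delta_a,\delta_b)$ has a lift in which the two distributions of each branch have intersecting supports.
\end{lemma}
\begin{proof}
For $g\in\calC$ put $S_i=\{s_i\mid g(s)=a\}$ and $T_i=\{s_i\mid g(s)=b\}$. These sets are nonempty by idempotence. Call the $i$-th argument \emph{bad} if $S_i\cap T_i=\emptyset$. It suffices to find $g$ with no bad argument, and to use the uniform distributions on $g^{-1}(a)$ and $g^{-1}(b)$.

Given $g$, choose $h_i\in\calC$ for each bad $i$ so that no argument of $h_i$ guards both $S_i$ and $T_i$. This is possible by inseparability. For the other $i$ let $h_i$ be the identity. The sets associated with the argument $(i,j)$ of $g[h_1,\dots,h_m]$ are
\[
S_{i,j}=\{t_j\mid h_i(t)\in S_i\}\supseteq S_i,\qquad T_{i,j}=\{t_j\mid h_i(t)\in T_i\}\supseteq T_i.
\]
If $(i,j)$ is bad, then so is $i$, and one of the two inclusions is strict by the choice of $h_i$. Start from the identity and repeat this construction. After $r$ rounds, the two sets of each bad argument have total size at least $r+2$. As they are disjoint, no bad argument remains after $d-1$ rounds.
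\end{proof}

Repeated use of Lemma~\ref{lem:overlap} makes the defect arbitrarily small, but it need not make it zero. Convexity closes this gap for pairs of full support.

\begin{lemma}\label{lem:interior}
If $p$ and $q$ both have support $D$, then $(p,q)$ is flat.
\end{lemma}
\begin{proof}
Let $\eta(p,q)$ be the infimum of the defects of the lifts of $(p,q)$, and let $M=\max_{a,b}\eta(\delta_a,\delta_b)$. An arbitrary pair $(p,q)$ is a convex combination of a pair of equal distributions, with weight $1-\|p-q\|$, and pairs of point masses. Hence $\eta(p,q)\leq\|p-q\|M$ by Lemma~\ref{lem:rules}(b). Fix a lift as in Lemma~\ref{lem:overlap} for each $(\delta_a,\delta_b)$, and let $\tau<1$ be the largest of their defects. Lemma~\ref{lem:rules}(a) gives $M\leq\tau M$, and so $M=0$.

Now fix $a,b\in D$ and $\varepsilon>0$. Take a lift $(g,(\lambda,\lambda'))$ of $(\delta_a,\delta_b)$ of defect at most $\varepsilon$, with branches $(p_i,q_i)$. Define distributions $\sigma_i,\sigma'_i$ on $D$ by
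\[
\varepsilon\sigma_i=(q_i-p_i)_++(\varepsilon-\|p_i-q_i\|)\delta_a,\qquad
\varepsilon\sigma'_i=(p_i-q_i)_++(\varepsilon-\|p_i-q_i\|)\delta_a,
\]
where $(\cdot)_+$ denotes the positive part. Then $p_i+\varepsilon\sigma_i=q_i+\varepsilon\sigma_i'$. Let $\sigma$ and $\sigma'$ be the product distributions of the $\sigma_i$ and of the $\sigma'_i$. The distributions
\[
\frac{\lambda+\varepsilon\sigma}{1+\varepsilon}\qquad\text{and}\qquad\frac{\lambda'+\varepsilon\sigma'}{1+\varepsilon}
\]
have the same marginals. Their images under $g$ therefore form a flat pair, and they are within distance $\varepsilon$ of $\delta_a$ and $\delta_b$, respectively.

All pairs form a polytope whose vertices are the $(\delta_a,\delta_b)$. We have shown that the closure of the convex set of flat pairs contains these vertices, so it is the whole polytope. A convex set contains the relative interior of its closure, and the lemma follows.
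\end{proof}

To handle a pair with a smaller common support $R$, we shall lift it so that the common support grows. It cannot be expected to grow at an argument that guards $R$. The next lemma allows us to make the two distributions equal at every such argument instead.

\begin{lemma}\label{lem:agree}
Let $R$ be a nonempty proper subset of $D$, and let $a,b\in D$. There are $G\in\calC$ and tuples $s,t$ such that $G(s)=a$, $G(t)=b$, and $s_i=t_i$ for every argument $i$ of $G$ that guards $R$.
\end{lemma}
\begin{proof}
If some operation in $\calC$ has no argument guarding $R$, we use it with two constant tuples. Otherwise Lemma~\ref{lem:guard} applies to every fractional polymorphism of $\calF$, and each $g\in\calC$ has a unique argument $i(g)$ guarding $R$. Observe that the argument $(i(g),i(h_{i(g)}))$ of $g[h_1,\dots,h_m]$ guards $R$. It is therefore the unique guarding argument of this composition.

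For $c\in D$ define
\[
Z_c=\{s_{i(g)}\mid g\in\calC,\ g(s)=c\}.
\]
This set contains $c$. We claim that the argument $i(h)$ guards $Z_c$ for every $h\in\calC$. Suppose $h(t)\in Z_c$, say $h(t)=s_{i(g)}$ with $g(s)=c$. Substitute $h$ into the argument $i(g)$ of $g$, and the identity into the other arguments. The resulting operation takes the value $c$ on the tuple obtained from $s$ by replacing $s_{i(g)}$ with the block $t$. The entry of this tuple at the argument guarding $R$ is $t_{i(h)}$. Hence $t_{i(h)}\in Z_c$, as claimed.

Thus every $h\in\calC$ has an argument guarding both $Z_a$ and $Z_b$. By inseparability these sets have a common label $z$. Choose $g,h\in\calC$ and tuples $s',t'$ with
\[
g(s')=a,\qquad h(t')=b,\qquad s'_{i(g)}=t'_{i(h)}=z.
\]
Put $G=g[h,\dots,h]$, $s_{j,l}=s'_j$, and $t_{j,l}=t'_l$. By idempotence $G(s)=a$ and $G(t)=b$. The only argument of $G$ guarding $R$ is $(i(g),i(h))$, and both tuples have the entry $z$ there.
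\end{proof}

\begin{lemma}\label{lem:pairs}
The pair $(\delta_a,\delta_b)$ is flat for all $a,b\in D$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:overlap} and~\ref{lem:rules}(a), it suffices to show that $(p,q)$ is flat whenever the supports of $p$ and $q$ contain a common nonempty set $R$. We use downward induction on $|R|$. The case $R=D$ is Lemma~\ref{lem:interior}.

Let $R\neq D$, and let $\mu$ be uniform on $R$. For sufficiently small $\theta>0$, the pair $(p,q)$ is a convex combination of pairs of the form
\begin{equation}\label{eq:pair}
\bigl(\theta\mu+(1-\theta)\delta_a,\ \theta\mu+(1-\theta)\delta_b\bigr)\qquad(a,b\in D).
\end{equation}
So it is enough to show that (\ref{eq:pair}) is flat. Take $G,s,t$ from Lemma~\ref{lem:agree}. Let $\nu$ be the distribution obtained by drawing $c\sim\mu$ and then a uniformly random tuple in $G^{-1}(c)$. Then $G$, together with
\[
\theta\nu+(1-\theta)\delta_s\qquad\text{and}\qquad\theta\nu+(1-\theta)\delta_t,
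\]
is a lift of (\ref{eq:pair}).

Consider its $i$-th branch. If the $i$-th argument guards $R$, then $s_i=t_i$, and the branch consists of two equal distributions. Otherwise the support of the $i$-th marginal of $\nu$ contains a label outside $R$. It also contains $R$, because $G^{-1}(c)$ contains the constant tuple $(c,\dots,c)$. The branch is then flat by induction. Thus all branches are flat, and so is (\ref{eq:pair}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We show that $(\delta_{\phi(j)})_{j\in D}$ is flat for every map $\phi:D\to D$, by induction on the size of the image. The identity map then gives the theorem by Lemma~\ref{lem:framework}.

The statement is clear for constant $\phi$. Otherwise take distinct $a,b$ in the image. By Lemma~\ref{lem:pairs}, $(\delta_a,\delta_b)$ has a lift $(g,(\lambda,\lambda'))$ in which $\lambda$ and $\lambda'$ have the same marginals $\mu_i$. Lift $(\delta_{\phi(j)})_j$ through $g$ by using $\lambda$ if $\phi(j)=a$, $\lambda'$ if $\phi(j)=b$, and the constant tuple $(\phi(j),\dots,\phi(j))$ otherwise. The $i$-th branch is
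\[
\sum_{z\in D}\mu_i(z)\,(\delta_{\phi_z(j)})_{j\in D},
\]
where $\phi_z$ is obtained from $\phi$ by replacing both values $a$ and $b$ with $z$. Each $\phi_z$ has a smaller image than $\phi$. Hence all branches are flat by induction and convexity, and Lemma~\ref{lem:rules}(a) completes the proof.
\end{proof}

\subsection{A $(d!)^{-2}$-approximation algorithm for tractable classes}

The constant obtained above depends on the weights of the fractional polymorphisms. For tractable classes we can remove this dependence, and run Algorithm~\ref{alg:random} with the uniform distribution alone.

\begin{theorem}\label{thm:tractable}
Let $\calF$ be a rigid tractable class on $d$ labels. Let $\bo$ maximize a nonnegative function $f\in\calF$, and let $\bs$ be a uniformly random labeling. Then $\bbE[f(\bs)]\geq(d!)^{-2}f(\bo)$.
\end{theorem}

Define a graph $H$ on $D$ by joining distinct labels $a$ and $b$ if $\{a,b\}$ is the set of minimizers of a unary function in $\calF$. The idea of working with such pairs comes from Thapper and \Zivny~\cite{tz}. We include a short proof of the properties we need.

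\begin{lemma}\label{lem:graph}
Let $\calF$ be rigid and tractable. Then $H$ is connected. Moreover, the two ends of each edge can be ordered so that every $f\in\calF$ becomes a submodular set function when each element is restricted to an edge or to a single label.
\end{lemma}
\begin{proof}
Put $p(a)=(u_c(a))_{c\in D}$ and $P=\operatorname{conv}\{p(a)\mid a\in D\}+\bbR_+^D$. Among these $d$ points, $p(a)$ is the unique minimizer of coordinate $a$. Hence they are distinct and are exactly the vertices of $P$. The vertices and bounded edges of a pointed polyhedron form a connected graph. A bounded edge $[p(a),p(b)]$ is the set of minimizers over $P$ of a linear function, whose coefficients $w_c$ must be nonnegative. The function $\sum_cw_cu_c$ belongs to $\calF$ and its set of minimizers is $\{a,b\}$. Thus $H$ is connected.

Let $\omega$ be a binary fractional polymorphism of $\calF$ supported on commutative operations, and let $\{a,b\}$ be an edge. Applying (\ref{eq:fpol}) to the unary function defining this edge shows that $g(a,b)\in\{a,b\}$ for all $g$ in the support. Applying it to $u_a$ and to $u_b$ then shows that each of the two values has probability $1/2$. Fix $g_0$ in the support of $\omega$, and declare $g_0(a,b)$ to be the smaller end of the edge.

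Consider two elements restricted to edges $a<b$ and $a'<b'$, and fix the labels of all other elements. By idempotence the fixed labels are not changed by the operations, and we omit them. Apply $g\sim\omega$ to $(a,b')$ and $(b,a')$. By commutativity the result is $(g(a,b),g(a',b'))$, which equals $(a,a')$ with some probability $\pi\geq\omega(g_0)>0$. Both of its entries are uniform, so it equals $(b,b')$ with probability $\pi$, and each of $(a,b')$ and $(b,a')$ with probability $1/2-\pi$. After cancellation and division by $\pi$, (\ref{eq:fpol}) reads
\[
f(a,b')+f(b,a')\geq f(a,a')+f(b,b').
\]
These inequalities characterize submodularity.
\end{proof}

We also use the following sampling lemma~\cite[Lemma~2.2]{bfns14}. If $h$ is nonnegative and submodular, and a random set $X$ contains each element with probability at most $1-\theta$, then $\bbE[h(X)]\geq\theta h(\emptyset)$. Suppose that $S'$ is obtained from a set $S$ by changing the membership of each element independently, with probability at most $1-\theta$. Applying the lemma first to the insertions and then to the deletions gives
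\begin{equation}\label{eq:sampling}
\bbE[h(S')]\geq\theta^2h(S).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tractable}]
For each $e\in V$ fix a spanning tree of $H$ rooted at $\bo(e)$, and let $N_e(a)$ be the number of vertices in the subtree rooted at $a$. We transform $\bo$ in rounds $j=0,\dots,d-2$, treating the elements independently. In round $j$, an element $e$ is active if its current label $a$ has depth $j$ in its tree and has a child. An active element first selects a child $b$ of $a$, with probability $N_e(b)/(N_e(a)-1)$. It then moves to $b$ with probability $1-1/N_e(a)$. An element that does not move is never active again.

By induction on the depth, $e$ visits $a$ with probability $N_e(a)/d$. Hence it ends at $a$ with probability $1/d$, and the final labeling is uniformly distributed.

Condition on the labeling at the start of round $j$ and on the selected children. Each element is now restricted to an edge or a single label, so $f$ is submodular by Lemma~\ref{lem:graph}. A label $a$ of depth $j$ has $N_e(a)\leq d-j$, and thus (\ref{eq:sampling}) applies with $\theta=1/(d-j)$. Round $j$ therefore preserves at least a $(d-j)^{-2}$ fraction of the expected value. Multiplying over the rounds proves the theorem.
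\end{proof}

\section{Inapproximability}\label{sec:inapprox}

We first show that in the separable case the defining inequalities are of no help for maximization.

\begin{lemma}\label{lem:embed}
Let $\calF(\Omega)$ be rigid, and suppose that $A$ and $B$ witness the separability of $\Omega$. For any $h:2^V\to\bbR_+$, the function
\[
f_h(\bx)=\begin{cases}h(\{e\mid\bx(e)\in A\})&\text{if }\bx\in(A\cup B)^V,\\0&\text{otherwise}\end{cases}
\]
belongs to $\calF(\Omega)$.
\end{lemma}
\begin{proof}
Let $\omega\in\Omega$ be $m$-ary. For $g$ in its support, let $i(g)$ be an argument guarding both $A$ and $B$. By Lemma~\ref{lem:guard} with $R=A$, $i(g)$ is uniformly distributed under $\omega$. If $g(\bx^1,\dots,\bx^m)$ lies in $(A\cup B)^V$, then so does $\bx^{i(g)}$, and the two labelings take values in $A$ at the same elements. Hence $f_h(g(\bx^1,\dots,\bx^m))\leq f_h(\bx^{i(g)})$ in all cases. Averaging over $g$ gives (\ref{eq:fpol}).
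\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $Z\subseteq V$ uniformly at random, and let $h$ be $1$ at $Z$ and $0$ elsewhere. The maximum of $f_h$ is $1$. Fix the random bits of the algorithm and answer all its queries with $0$. Its queries and its output make up at most $Q+1$ labelings, each of which has a nonzero value for at most one $Z$. For every other $Z$, the algorithm runs in the same way on $f_h$ and obtains the value $0$. Its expected value is therefore at most $(Q+1)/2^n$.
\end{proof}

Next we show that rigidity cannot be dropped from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:nonrigid}
There is a class on three labels for which $O(n)$ queries achieve the ratio $1/n$, while polynomially many queries achieve only $O((\log n)^2/n)$.
\end{proposition}
\begin{proof}
Let $D=\{0,1,2\}$ and let $\omega$ be uniform on $\{\max,g\}$, where $g(a,a)=a$ and $g(a,b)=2$ for $a\neq b$. A nonnegative function in the class satisfies $f(\max(\bx,\by))\leq f(\bx)+f(\by)$. Hence the best labeling with at most one nonzero entry is a $1/n$-approximation.

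Let $t=\lceil(\log_2n)^2\rceil$ and $Z\subseteq V$. Put $h(X)=\max\{t,|X|\}$ if $X\subseteq Z$, and $h(X)=t$ otherwise. Then $h(X\cup Y)\leq h(X)+h(Y)$. Define $f(\bx)=h(\bx^{-1}(1))$ on $\{0,1\}^V$, and $f(\bx)=0$ elsewhere. Since $f(g(\bx,\by))=0$ for $\bx\neq\by$, this function is in the class. For uniformly random $Z$, a fixed set $X$ has $h(X)\neq t$ with probability at most $2^{-t}$. Arguing as in the preceding proof, an algorithm with $Q$ queries has expected value at most $t+n(Q+1)2^{-t}$. The expected optimum is at least $n/2$.
\end{proof}

Finally, the ratio in Theorem~\ref{thm:tractable} must depend on the number of labels, even for algorithms that see the function explicitly.

\begin{proposition}\label{prop:dependence}
For every $\varepsilon>0$ there is a rigid tractable class whose nonnegative functions admit no randomized polynomial-time $\varepsilon$-approximation, unless $\mathrm{NP}=\mathrm{RP}$.
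\end{proposition}
\begin{proof}
By the PCP theorem and parallel repetition~\cite{almss,raz}, there is $k$ such that the following problem is NP-hard: given binary constraints over $k$ labels, distinguish the case where all can be satisfied from the case where at most an $\varepsilon/2$ fraction can be satisfied.

Let $D$ be the vertex set of the tree consisting of $k$ paths $(0,m_i,\ell_i)$ that share the vertex $0$. Call the $m_i$ odd and the other vertices even. We use the midpoint operations of~\cite{hirai}. If the distance between $a$ and $b$ is even, let $g_{\rm odd}(a,b)=g_{\rm even}(a,b)$ be the middle vertex of the path between them. Otherwise let $g_{\rm odd}(a,b)$ and $g_{\rm even}(a,b)$ be the odd and even ends of its middle edge. The uniform distribution on these two commutative operations defines a tractable class. It is rigid, because the distance to a fixed vertex is convex along every path.

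Let $t_i$ take the value $2$ at $\ell_i$, $1$ at $m_i$, and $0$ elsewhere. Put $\psi_{i,j}(a,b)=\frac12(t_i(a)+t_j(b)-2)_+$.

\begin{claim}
Each $\psi_{i,j}$ belongs to the class.
\end{claim}
\begin{proof}
Let $g$ be one of the two operations, and let $\hat g$ be the corresponding operation on the path $(0,1,2)$. We have $t_i(g(a,a'))\leq\hat g(t_i(a),t_i(a'))$. Indeed, equality holds if $a,a'\in\{0,m_i,\ell_i\}$. In the other cases the left-hand side is zero, except when $\{a,a'\}=\{\ell_i,m_{i'}\}$ with $i'\neq i$, and then it is at most $1=\hat g(2,0)$.

As $\psi_{i,j}$ is nondecreasing in $t_i$ and $t_j$, it suffices to check (\ref{eq:fpol}) for $(r+r'-2)_+$ on $\{0,1,2\}^2$. Shift the labels to $\{-1,0,1\}$. The two operations become those defining bisubmodularity, and the function becomes $(r+r')_+=\frac12(r+r')+\frac12|r+r'|$. The linear term satisfies (\ref{eq:fpol}) with equality. The function $|r+r'|$ is linear or a cut function on each orthant, and it is convex in each variable. It is thus orthant submodular and $2$-wise monotone, which is equivalent to bisubmodularity~\cite{wz}.
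\end{proof}

Given constraints $C_{e,e'}\subseteq\{1,\dots,k\}^2$, let
\[
f(\bx)=\sum_{(e,e')}\ \sum_{(i,j)\in C_{e,e'}}\psi_{i,j}(\bx(e),\bx(e')).
\]
This is a nonnegative function in the class. If all labels are leaves, it counts the satisfied constraints. Replacing $m_i$ by $\ell_i$, or $0$ by any leaf, does not decrease it. Hence an $\varepsilon$-approximation for $f$ gives one for the constraint problem.
\end{proof}

\section{An approximation algorithm for orthant submodular functions}\label{sec:orthant}

In this section we show that orthant submodularity alone gives a ratio independent of the number of labels. This covers every function on a product of finite meet-semilattices that satisfies the submodular inequality for the pairs having a join, with the least element serving as the label $0$. No fractional polymorphism is assumed.

Let $f:\{0,1,\dots,k\}^V\to\bbR_+$ be orthant submodular, and let a matroid on $V$ be given by an independence oracle. We delete its loops. A labeling is \emph{feasible} if its support is independent. Let $\bo$ be an optimal feasible labeling.

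For $x\in\bbR_+^{V\times\{1,\dots,k\}}$ with all row sums $\sum_ix_{e,i}$ at most $1$, let $F(x)$ be the expected value of $f$ when each $e$ independently receives the label $i$ with probability $x_{e,i}$, and $0$ with the remaining probability. We write $1_{\bv}$ for the $0/1$ vector representing a labeling $\bv$. The function $F$ is affine in each row, and its other second partial derivatives are nonpositive by orthant submodularity. Hence $F$ is concave along nonnegative directions. The derivative $\partial_{e,i}F(x)$ is the expected gain from changing the label of $e$ from $0$ to $i$, and can be estimated by sampling.

Algorithm~\ref{alg:orthant} is the continuous greedy algorithm of~\cite{ccpv}, stopped at time $T=(\ln2)/2$. It ends with randomized swap rounding~\cite{cvz}. Given a convex combination $y$ of independent sets, this procedure returns in polynomial time a random independent set $S$ such that, for every submodular $h$, $\bbE[h(S)]$ is at least the value of the multilinear extension of $h$ at $y$.

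\begin{algorithm}
\caption{}\label{alg:orthant}
\begin{algorithmic}
\REQUIRE{A nonnegative orthant submodular function $f$, a matroid on $V$, and $\varepsilon\in(0,1)$.}
\ENSURE{A feasible labeling $\bs$.}
\STATE{$N\leftarrow\lceil3n^3/\varepsilon\rceil$, \ $\gamma\leftarrow T/N$, \ $x\leftarrow0$.}
\FOR{$j=1,\dots,N$}
\STATE{Compute estimates $w_{e,i}$ of $\partial_{e,i}F(x)$ by sampling.}
\STATE{Find a feasible $\bv$ maximizing $\sum_{e\in\supp(\bv)}w_{e,\bv(e)}$ by the matroid greedy algorithm.}
\STATE{$x\leftarrow x+\gamma1_{\bv}$.}
\ENDFOR
\STATE{Put $y_e=\sum_ix_{e,i}$, and round $y$ to an independent set $S$.}
\STATE{Independently for each $e\in S$, set $\bs(e)=i$ with probability $x_{e,i}/y_e$. Set $\bs(e)=0$ for $e\notin S$.}
\RETURN{$\bs$}
\end{algorithmic}
\end{algorithm}

The following lemma takes the place of monotonicity.

\begin{lemma}\label{lem:orthant}
If all row sums of $x$ are at most $t\leq1/2$, then
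\[
\langle\nabla F(x),1_{\bo}\rangle\geq(1-2t)f(\bo)-2F(x).
\]
\end{lemma}
\begin{proof}
Concavity and nonnegativity give $F(\frac121_{\bo})\geq\frac12f(\bo)$. If $t>0$, the function $r\mapsto F(\frac121_{\bo}+rx/t)$ is defined, concave, and nonnegative on $[0,1/2]$. Evaluating it at $r=t$ gives
\[
F\Bigl(x+\frac121_{\bo}\Bigr)\geq(1-2t)F\Bigl(\frac121_{\bo}\Bigr)\geq\frac{1-2t}{2}f(\bo),
\]
and this also holds for $t=0$. By concavity along $1_{\bo}$, the left-hand side is at most $F(x)+\frac12\langle\nabla F(x),1_{\bo}\rangle$.
\end{proof}

\begin{theorem}\label{thm:orthant}
Algorithm~\ref{alg:orthant} can be implemented in time polynomial in $n$, $k$, and $1/\varepsilon$ so that
\[
\bbE[f(\bs)]\geq\Bigl(\frac{1-\ln2}{2}-\varepsilon\Bigr)f(\bo).
\]
\end{theorem}
\begin{proof}
Every labeling with at most one nonzero entry is feasible. Orthant submodularity thus gives $0\leq f\leq f({\bf0})+n(f(\bo)-f({\bf0}))\leq nf(\bo)$. By Hoeffding's inequality, $O(n^2\gamma^{-2}\log(nkN/\varepsilon))$ samples per estimate ensure that, with probability at least $1-\varepsilon/2$, all estimates have error at most $\gamma f(\bo)$. Assume that this happens.

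Let $x^j$ be the vector after $j$ iterations. Its row sums are at most $t_j=j\gamma\leq T<1/2$. The labeling $\bv$ chosen at $x^j$ satisfies
\[
\langle\nabla F(x^j),1_{\bv}\rangle\geq\langle\nabla F(x^j),1_{\bo}\rangle-2n\gamma f(\bo).
\]
The second partial derivatives of $F$ are at least $-2nf(\bo)$. Taylor's formula and Lemma~\ref{lem:orthant} therefore give
\[
F(x^{j+1})\geq(1-2\gamma)F(x^j)+\gamma(1-2t_j)f(\bo)-3n^3\gamma^2f(\bo).
\]
The function $\varphi(t)=1-t-{\rm e}^{-2t}$ is concave, and it satisfies $\varphi(0)=0$ and $\varphi'(t)=1-2t-2\varphi(t)$. Hence $\varphi(t_{j+1})\leq(1-2\gamma)\varphi(t_j)+\gamma(1-2t_j)$. By induction, $F(x^j)\geq(\varphi(t_j)-3jn^3\gamma^2)f(\bo)$. For $j=N$ we have $\varphi(T)=(1-\ln2)/2$ and $3Nn^3\gamma^2\leq\varepsilon T^2\leq\varepsilon/2$.

It remains to consider the rounding. Since $T\leq1$, the vector $y$ is a convex combination of independent sets, including the empty set. For $S\subseteq\{e\mid y_e>0\}$, let $h(S)$ be the expected value of $f$ when $S$ is labeled as in the last step. The function $h$ is an average of restrictions of $f$ to orthants, so it is submodular. Its multilinear extension at $y$ equals $F(x^N)$. The rounding thus loses nothing in expectation. Since $f$ is nonnegative, the failure of the estimates costs at most a further $\varepsilon f(\bo)/2$.
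\end{proof}

\end{document}
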